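\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[A Converse to the Heinonen--Koskela Theorem]{Necessity of the Poincar\'e Inequality: A Converse to the Heinonen--Koskela Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heinonen and Koskela proved that on an Ahlfors $Q$-regular space with a $Q$-Poincar\'e inequality, a bound on the infinitesimal distortion of a homeomorphism gives a bound on its global distortion. Particular examples show that the Poincar\'e inequality cannot be omitted from theorems of this kind.

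We prove that it is necessary in every compact, Ahlfors $Q$-regular, linearly locally connected space. Such a space supports a $Q$-Poincar\'e inequality if and only if its quasiconformal maps onto linearly locally connected, locally $Q$-regular spaces with volume growth at most $r^Q$ are quantitatively quasi-M\"obius. It is enough to test conformal changes of the metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A homeomorphism of $\mathbb R^n$, $n\ge2$, that distorts infinitesimal balls by a bounded amount distorts all balls by a bounded amount. This passage from infinitesimal to global information goes back to Gehring \cite{Geh}, and it is the reason why the metric definition of quasiconformality is useful.

Heinonen and Koskela extended it to Carnot groups \cite{HK95} and then to metric spaces with controlled geometry \cite{HK98}. Their main hypothesis is a Poincar\'e inequality or, equivalently, the Loewner condition. We show that this hypothesis is forced by the conclusion.

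\subsection{The Poincar\'e inequality in metric quasiconformality}
For a homeomorphism $f\colon X\to Y$ write
\[
L_f(x,r)=\sup_{d(x,y)\le r}d(f(x),f(y)),\qquad l_f(x,r)=\inf_{d(x,y)\ge r}d(f(x),f(y)).
\]
Let $H_f(x)$ and $h_f(x)$ be the upper and lower limits of $L_f(x,r)/l_f(x,r)$ as $r\to0$. The remaining terminology is recalled in Section~\ref{sec:prelim}. Throughout, $Q>1$.

\begin{theorem}[\cite{HK98}]\label{thm:HK}
Let $X$ and $Y$ be compact and Ahlfors $Q$-regular. Suppose that $X$ supports a $Q$-Poincar\'e inequality and that $Y$ is linearly locally connected. Then every homeomorphism $f\colon X\to Y$ with $\sup_X H_f<\infty$ is quasisymmetric.
\end{theorem}

Later work weakened the assumptions on the map and on the target. We will use the following result.

\begin{theorem}[{\cite{BKR,KW}; see \cite[Theorem 1.2]{EKN}}]\label{thm:BKR}
Let $X$ and $Y$ be proper metric measure spaces. Let $X$ be locally Ahlfors $Q$-regular and support a $p$-Poincar\'e inequality, $1\le p<Q$. Let $f\colon X\to Y$ be a homeomorphism such that $h_f$ is essentially bounded, and finite outside a set $S$ of $\sigma$-finite $\mathcal H^{Q-p}$-measure. Suppose that $Y$ is locally Ahlfors $Q$-regular off $f(S)$. Then $f\in N^{1,Q}_{loc}(X,Y)$, and in particular $f$ is absolutely continuous on $Q$-almost every curve.
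\end{theorem}

The condition on $Y$ means that the two Ahlfors estimates hold with a uniform constant for balls centered at $y\notin f(S)$ of radius less than some $r_y>0$.

Koskela and Wildrick \cite{KW} constructed a planar space in which the conclusion of Theorem~\ref{thm:BKR} fails for lack of a Poincar\'e inequality. Esmayli, Koskela and Nguyen \cite{EKN} constructed spaces in which it fails although a $(p+\eps)$-Poincar\'e inequality holds. Counterexamples to Theorem~\ref{thm:HK} without a Poincar\'e inequality are also easy to find, for instance among shears of the product of a circle and a snowflaked circle.

Each of these examples is built together with its map. They do not tell us whether a given space without a Poincar\'e inequality can still enjoy the infinitesimal-to-global principle. This is the question that we answer.

\subsection{Main results}
Our targets are locally regular in the sense of Theorem~\ref{thm:BKR}, and they satisfy the two global conditions on which the proof of Theorem~\ref{thm:HK} rests.

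\begin{definition}\label{def:adm}
A compact metric measure space $(Y,d,\nu)$ is \emph{$A$-admissible} if
\begin{enumerate}[label=(\roman*)]
\item $Y$ is $A$-linearly locally connected;
\item $\nu(B(y,r))\le Ar^Q$ for all $y\in Y$ and $r>0$;
\item every $y\in Y$ has an $r_y>0$ such that $\nu(B(y,r))\ge r^Q/A$ for $r<r_y$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main1}
Let $X$ be compact, Ahlfors $Q$-regular and linearly locally connected. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ supports a $Q$-Poincar\'e inequality.
\item For all $A$ and $H$ there is an $\eta$ such that every homeomorphism $f$ of $X$ onto an $A$-admissible space with $H_f\le H$ everywhere is $\eta$-quasi-M\"obius.
\item For every $A$ there is an $\eta$ such that every bi-Lipschitz homeomorphism $f$ of $X$ onto an $A$-admissible space with $H_f\equiv1$ is $\eta$-quasi-M\"obius.
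\end{enumerate}
\end{theorem}

Between bounded spaces, quasi-M\"obius maps are the same as quasisymmetric maps. We use the former notion because its control function needs no normalization. A compact $Q$-regular space with a $Q$-Poincar\'e inequality is linearly locally connected \cite{HK98}, so the connectivity assumption on $X$ is itself necessary for (a).

The implication from (a) to (b) is Theorem~\ref{thm:HK} for a somewhat larger class of targets, and it follows by known methods. The new implication is from (c) to (a). It is a consequence of the following construction.

\begin{theorem}\label{main2}
Let $(X,d_X,\mu_X)$ be compact, Ahlfors $Q$-regular and linearly locally connected, and suppose that it does not support a $Q$-Poincar\'e inequality. Then there is an $A\ge1$ with the following property. For every $N>0$ there are a metric $d_Y$ on $X$, bi-Lipschitz equivalent to $d_X$, and a continuous function $\omega>0$ such that
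\begin{itemize}
\item $d_Y(x,y)/d_X(x,y)\to\omega(x)$ as $y\to x$, for every $x\in X$;
\item $Y=(X,d_Y,\omega^Q\mu_X)$ is $A$-admissible;
\item some four points have cross-ratio at most $A$ in $X$ and at least $N$ in $Y$.
\end{itemize}
\end{theorem}

Nothing is assumed about the way in which the Poincar\'e inequality fails. The space may have no rectifiable curves, or it may be geodesic and support a $p$-Poincar\'e inequality for every $p>Q$. No exceptional set is used.

\begin{remark}
Conditions (i) and (ii) of Definition~\ref{def:adm} are both needed, even when $X$ is the round $2$-sphere. A cylinder of circumference $1$ and length $L$, closed by two caps, is a conformal image of the sphere. With its length metric $d$ it satisfies (ii) and (iii) uniformly in $L$. With the metric $\min\{d,1\}$ it satisfies (i) and (iii) uniformly. In neither case are the conformal maps uniformly quasi-M\"obius.
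\end{remark}

\begin{remark}
Theorem~\ref{main1} is a quantitative statement. Each space $Y$ in Theorem~\ref{main2} is Ahlfors regular, but we control its lower regularity constant only at small scales. We do not know whether uniformly Ahlfors regular targets suffice to detect the Poincar\'e inequality.
\end{remark}

\subsection{Comparison to other constructions}
Conformal deformations by strong $A_\infty$-weights were introduced by David and Semmes \cite{DS}. Keith and Laakso \cite{KL} and Carrasco Piaggio \cite{Car} turn smallness of a discrete modulus into a new metric. Those constructions stay within the quasisymmetry class of the space, whereas we need unbounded distortion. Condition (ii) is the volume growth condition of Bonk, Koskela and Rohde \cite{BKRo}.

We use the description of an extremal weight by a measure on paths, which is a discrete form of Beurling's criterion; see \cite{Hai,APC}. The radial integrals that define our metric are modeled on Wolff potentials \cite{HW}.

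On the side of exceptional sets, Ntalampekos \cite{Nta} recently proved a converse of a different kind: a compact set in $\mathbb R^n$ is removable for continuous $W^{1,n}$ functions exactly when it is countably negligible for extremal distances. There the space is fixed and the set varies. To our knowledge, no converse to Theorem~\ref{thm:HK} for general spaces was known.

\subsection*{Notation}
Balls are open. We write $Q'=Q/(Q-1)$, and $\mathcal M$ denotes the Hardy--Littlewood maximal operator. The notation $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. In Sections~\ref{sec:pencil}--\ref{sec:balls} and in Section~\ref{sec:nec}, these constants depend only on $Q$ and on the numbers $\lambda$ and $c_0$ of Lemma~\ref{lem:Z}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Regularity and connectivity}
A space $(X,d,\mu)$ is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))\approx r^Q$ for $0<r\le\diam X$. It is \emph{$\lambda$-linearly locally connected}, or $\lambda$-LLC, if for all $x$ and $r$:
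\begin{itemize}
\item any two points of $B(x,r)$ lie in a continuum inside $B(x,\lambda r)$;
\item any two points outside $B(x,r)$ lie in a continuum outside $B(x,r/\lambda)$.
\end{itemize}
A compact LLC space is a locally connected continuum, so its connected open subsets are arcwise connected.

The \emph{diameter metric} of a metric $d$ assigns to $x,y$ the infimum of the $d$-diameters of the continua containing both points. It is at least $d$. Any point of one of its balls is joined to the center by a continuum inside that ball.

\subsection{Modulus and the Poincar\'e inequality}
The modulus $\Mod_Q\Gamma$ of a curve family is the infimum of $\int g^Q\,d\mu$ over the Borel functions $g\ge0$ with $\int_\gamma g\,ds\ge1$ for all rectifiable $\gamma\in\Gamma$. We write $\Mod_Q(E,F)$ for the modulus of the curves joining $E$ to $F$, and
\[
\Delta(E,F)=\frac{\dist(E,F)}{\min\{\diam E,\diam F\}}.
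\]
A space is \emph{Loewner} if $\Mod_Q(E,F)\ge\phi(t)>0$ whenever $E$ and $F$ are disjoint nondegenerate continua with $\Delta(E,F)\le t$.

A compact $Q$-regular space is Loewner if and only if it supports a $Q$-Poincar\'e inequality \cite{HK98,HKST15}. We use the Poincar\'e inequality only through this equivalence and Theorem~\ref{thm:BKR}. The Loewner condition can be tested on balls.

\begin{lemma}[{\cite[Proposition 3.1]{BK05}}]\label{lem:balls}
Let $X$ be compact and Ahlfors $Q$-regular. Suppose that for every $C$ there are $m,L>0$ with the following property: if two balls of radius $r$ have distance at most $Cr$, then the curves of length at most $Lr$ joining them have modulus greater than $m$. Then $X$ is Loewner.
\end{lemma}

The curves that start in $B(x,r)$ and are longer than $Lr$ have modulus at most a constant times $(\log L)^{1-Q}$. To see this, test with a multiple of $(r+d(\cdot,x))^{-1}$ on $B(x,(L+1)r)$. Hence the length restriction in Lemma~\ref{lem:balls} can be dropped.

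\subsection{Quasi-M\"obius maps}
The \emph{cross-ratio} of four distinct points is
\[
[x_1,x_2,x_3,x_4]=\frac{d(x_1,x_3)\,d(x_2,x_4)}{d(x_1,x_4)\,d(x_2,x_3)}.
\]
Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism is \emph{$\eta$-quasi-M\"obius} if it takes every quadruple with cross-ratio $t$ to one with cross-ratio at most $\eta(t)$. Such maps preserve the LLC property quantitatively; see \cite{Vai} and \cite[Section 3]{BK02}.

\begin{lemma}[{\cite[Lemmas 2.10 and 3.3]{BK02}}]\label{lem:QM}
The following statements hold quantitatively.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In an LLC space, $[x_1,x_2,x_3,x_4]$ is small if and only if there are continua $E\ni x_1,x_3$ and $F\ni x_2,x_4$ with $\Delta(E,F)$ large.
\item Let $f$ be a homeomorphism of a connected space onto a doubling space. Suppose that the cross-ratio of a quadruple is small whenever that of its image is small enough. Then $f$ is quasi-M\"obius.
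\end{enumerate}
\end{lemma}

\subsection{The outline of our proof}
If the Poincar\'e inequality fails, there are two balls $E$ and $F$ of comparable size and distance that are joined by a family of tiny modulus. We shrink $E$ by a factor $\delta$ and keep the size of $F$.

A discrete extremal problem gives a potential $u$ that rises from $\delta$ on $E$ to $1$ on $F$, together with a measure $\pi$ on paths along which $u$ increases. The conformal factor must dominate both $u$ and the slope of $u$. This alone need not give the volume growth, because a set on which $u$ is nearly constant can connect many of the paths to each other at little cost.

We therefore enlarge each ball, separately at each level of $u$, according to the $\pi$-measure of the paths that are in the ball at that level. The added volume is estimated in two parts. Paths that soon leave the ball are handled by the maximal function. Paths that stay in it for a long time create a thin tube, and the metric is designed so that a ball of radius $T$ enters such a tube only to depth $T$. The same paths provide the exits from the tubes that are needed for linear local connectivity.

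\section{The Space $(Z,d,\mu)$}
We first bring the two balls to unit size. In this section $X$ is as in Theorem~\ref{main2}.

\begin{lemma}\label{lem:Z}
There are $\lambda\ge1$ and $c_0>0$ such that for every $m>0$ there are a metric $d$ on $X$, a continuous function $g>0$ and points $a,b$ for which $Z=(X,d,\mu)$, with $\mu=g^Q\mu_X$, has the following properties.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item $Z$ has diameter $1$ and connected balls. It is $\lambda$-LLC, and Ahlfors $Q$-regular with constant $\lambda$.
\item $\lambda^{-1}d(x,y)\le\sqrt{g(x)g(y)}\,d_X(x,y)\le\lambda d(x,y)$ for all $x,y$.
\item $d(a,b)\ge10c_0$, and the closures $E$ of $B(a,c_0)$ and $F$ of $B(b,c_0)$ satisfy $\Mod_Q(E,F)<m$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balls} there is a $C$ such that $X$ has pairs of balls $B_X(a,r_0)$ and $B_X(b,r_0)$, with $r_0\le d_X(a,b)\le Cr_0$, joined by families of arbitrarily small modulus. For such a pair put
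\[
h(x)=r_0+d_X(x,a),\qquad g=\frac{r_0}{h^2},\qquad q(x,y)=\frac{r_0\,d_X(x,y)}{h(x)h(y)}.
\]
Embed $X$ isometrically in a normed space with $a$ at the origin. Let $p_x=(x,r_0)$, with the sum norm, so that $\|p_x\|=h(x)$. The inversion $p^*=p/\|p\|^2$ satisfies
\[
\|p^*-p'^*\|\le\frac{3\|p-p'\|}{\|p\|\,\|p'\|}.
\]
It is an involution, so the reverse inequality holds with $1/3$ in place of $3$. Hence the metric $d_1(x,y)=r_0\|p_x^*-p_y^*\|$ is comparable to $q$. Since $q$ and $d_X$ have the same cross-ratios, $d_1$ is LLC with a uniform constant.

Next we check regularity. We have
\[
\Bigl|\frac{r_0}{h(x)}-\frac{r_0}{h(y)}\Bigr|\le q(x,y)\le\min\Bigl\{1,\ \frac{r_0}{h(x)}+\frac{r_0}{h(y)}\Bigr\}.
\]
Let $0<t\le1$ and $U=\{q(x,\cdot)<t\}$. If $t\le r_0/(2h(x))$, then $g\approx g(x)$ on $U$, and $U$ lies between two $d_X$-balls of radius comparable to $t/g(x)$. Thus $\mu(U)\approx t^Q$.

Otherwise $U\subset\{h>r_0/(3t)\}$, and summation over dyadic annuli gives $\mu(U)\lesssim t^Q$. In this case $U$ contains a $q$-ball of the first kind with radius at least $t/16$. We center it at $x$ if $r_0/h(x)\ge t/8$, and at a point where $r_0/h=t/4$ if not. So again $\mu(U)\approx t^Q$.

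Let $d$ be the diameter metric of $d_1$, rescaled to have diameter $1$. As $q(a,b)\ge1/2$, we have $d\approx q$. This gives (Z1) and (Z2). For small $c_0$, the sets $E$ and $F$ lie in $B_X(a,r_0)$ and $B_X(b,r_0)$. By (Z2), moduli in $Z$ and in $X$ are comparable, and (Z3) follows.
\end{proof}

\section{A Discrete Pencil of Curves in $Z$}\label{sec:pencil}
Fix $0<\delta<1/2$. We work in the space $Z$ that corresponds to a small $m$, chosen below in terms of $\delta$.

\subsection{The graph}
Let $0<\eps<c_0/100$ and let $V$ be a maximal $\eps$-separated subset of $Z$. Two vertices are \emph{adjacent} if their distance is less than $2\eps$. A \emph{path} is a sequence of distinct vertices in which consecutive ones are adjacent. For a function $\rho$ on $V$, we let $\rho(c)$ be its sum over the path $c$.

If $S\subset Z$ is connected, then
\[
V_S=\{v\in V:B(v,\eps)\cap S\ne\emptyset\}
\]
is a connected set of vertices. Let $\mathcal C$ be the family of paths from $V_E$ to $V_F$ that meet these two sets only at their ends. Every connected set of vertices that meets both $V_E$ and $V_F$ contains a member of $\mathcal C$.

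The next lemma is a standard approximation; compare \cite[Proposition 2.17]{HK98} and \cite{Hai}.

\begin{lemma}\label{lem:disc}
If $\eps$ is small enough, there is a $\rho\colon V\to[0,\infty)$ with $\rho(c)\ge1$ for all $c\in\mathcal C$ and $\sum_V\rho^Q\lesssim m$.
\end{lemma}

\begin{proof}
Take a test function $g_\infty$ for the curves from $E$ to $F$ with $\int g_\infty^Q\,d\mu<m$. We may assume that it is lower semicontinuous and at least some $\theta>0$. Choose Lipschitz functions $g_j\ge\theta$ that increase to $g_\infty$. We claim that for some $j$ and all small $\eps$, every path $(v_0,\dots,v_n)\in\mathcal C$ satisfies
\[
\sum_{i<n}g_j(v_i)\,d(v_i,v_{i+1})\ge\tfrac12.
\]
If not, there are paths that violate this for $j=1,2,\dots$, with $\eps\to0$. Embed $Z$ in $\ell^\infty$ and join consecutive vertices by segments. The resulting curves have length at most $1/(2\theta)$, so a subsequence converges to a rectifiable curve $\gamma$ in $Z$ from $E$ to $F$. By lower semicontinuity of line integrals, $\int_\gamma g_j\,ds\le1/2$ for every $j$. Then $\int_\gamma g_\infty\,ds\le1/2$, a contradiction.

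Now put $\rho=4\eps g_j$. For small $\eps$, regularity and the uniform continuity of $g_j$ give $\sum_V\rho^Q\lesssim\int g_j^Q\,d\mu<m$.
\end{proof}

\subsection{The extremal weight and its potential}
Fix such an $\eps$. From now on, $\rho$ is the minimizer of $\sum_V|\rho|^Q$ under the constraints $\rho(c)\ge1-\delta$, $c\in\mathcal C$. It is nonnegative. The Lagrange multipliers form a measure $\pi$ on $\mathcal C$ such that
\begin{equation}\label{eq:pi}
\pi\{c:v\in c\}=\rho(v)^{Q-1}\qquad\text{for all }v\in V,
\end{equation}
and $\rho(c)=1-\delta$ whenever $\pi(c)>0$. We call the paths with $\pi(c)>0$ \emph{flow lines}. Multiplying \eqref{eq:pi} by $\rho(v)$ and summing gives $(1-\delta)\pi(\mathcal C)=\sum_V\rho^Q\lesssim m$. We take $m$ so small that
\begin{equation}\label{eq:small}
\pi(\mathcal C)\le\delta^{Q-1}.
\end{equation}

Define
\[
u^+(v)=\delta+\min\{\rho(c):c\text{ is a path from }V_E\text{ to }v\},\qquad u^-=u^+-\rho.
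\]
Then $u^-\ge\delta$, with equality on $V_E$. Also $u^+\ge1$ on $V_F$, and $u^-(v')\le u^+(v)$ for adjacent $v$ and $v'$.

A flow line $c=(v_0,\dots,v_n)$ has the least possible weight, so its initial parts are minimizing. Hence the intervals $[u^-(v_i),u^+(v_i))$ are consecutive and partition $[\delta,1)$. We parametrize $c$ by setting $c(s)=v_i$ on the $i$th interval and $c(1)=v_n$. The numbers $s\in[\delta,1]$ are called \emph{levels}.

\begin{lemma}\label{lem:mono}
We have $u^+\le1$ on $V$. Every vertex $v$ is joined to $V_E$ by a path on which $u^-\le u^-(v)$, and to $V_F$ by a path on which $u^+\ge u^+(v)$.
\end{lemma}

\begin{proof}
A minimizing path from $V_E$ to $v$ serves as the first path. If $u^+(v)=\delta$, any path to $V_F$ serves as the second. Otherwise let $v'$ be the last vertex of the minimizing path with $\rho(v')>0$. Then $u^+$ is constant on this path from $v'$ to $v$. By \eqref{eq:pi}, $v'$ lies on a flow line. Along that line $u^+$ increases from $u^+(v')=u^+(v)$ to $1$.
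\end{proof}

Let $\{\varphi_v\}$ be a partition of unity by $C/\eps$-Lipschitz functions such that $\varphi_v$ vanishes outside $B(v,2\eps)$. Put
\[
u=\sum_V u^+(v)\varphi_v\colon Z\to[\delta,1],\qquad \rho^*(x)=\max\{\rho(v):v\in V_{B(x,4\eps)}\}.
\]
The set $V_{B(x,4\eps)}$ is connected and has boundedly many vertices. Therefore
\begin{align}
|u^\pm(v)-u(x)|&\lesssim\rho^*(x)&&\text{if }v\in V_{B(x,4\eps)},\label{eq:u1}\\
|u(x)-u(x')|&\lesssim\rho^*(x)\,d(x,x')/\eps&&\text{if }d(x,x')\le2\eps.\label{eq:u2}
\end{align}

\subsection{Integration along the flow lines}
Set $r_*=10\eps$. For a family $\Gamma$ of flow lines and an interval $J$ of levels, let
\[
h_{\Gamma,J}(v)=\pi\{c\in\Gamma:v\in c,\ [u^-(v),u^+(v)]\subset J\}.
\]
By \eqref{eq:pi} we have $h_{\Gamma,J}\le\rho^{Q-1}$, and so
\begin{equation}\label{eq:energy}
\sum_V h_{\Gamma,J}^{Q'}\le\sum_V h_{\Gamma,J}\,\rho\le|J|\,\pi(\Gamma).
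\end{equation}

Let $r\ge r_*$ and $R\ge2r$. We say that $c$ \emph{crosses $(z,r,R)$ during $J$} if $c(J)$ meets both $B(z,r)$ and $Z\setminus B(z,R)$. In that case, for every interval $[t,t+2\eps)\subset[r,R)$, the line $c$ has a vertex $v$ with
\begin{equation}\label{eq:cross}
d(v,z)\in[t,t+2\eps)\qquad\text{and}\qquad[u^-(v),u^+(v)]\subset J.
\end{equation}
Indeed, such a vertex lies strictly between the two visits.

\begin{lemma}\label{lem:speed}
The family $\Gamma$ of flow lines that cross $(z,r,R)$ during $J$ satisfies
\[
\pi(\Gamma)\lesssim\Bigl(\frac{|J|}{\log(R/r)}\Bigr)^{Q-1}.
\]
\end{lemma}

\begin{proof}
Let $\psi(v)=\eps/d(v,z)$ if $r\le d(v,z)<R$, and let $\psi(v)=0$ otherwise. By regularity, $\sum_V\psi^Q\lesssim\log(R/r)$. Now \eqref{eq:cross}, H\"older's inequality and \eqref{eq:energy} give
\[
\pi(\Gamma)\log\frac Rr\lesssim\sum_V\psi\,h_{\Gamma,J}\lesssim\Bigl(\log\frac Rr\Bigr)^{1/Q}\bigl(|J|\,\pi(\Gamma)\bigr)^{1/Q'}.\qedhere
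\]
\end{proof}

\section{The Weight $G$ and the Metric $D$}
\subsection{The weight}
For a level $s$ and $0\le\ell\le1$, write $\bar\ell=\max\{\ell,r_*\}$ and define
\[
\tau(z,r,s)=\pi\{c:c(s)\in B(z,r)\}^{\frac1{Q-1}},\qquad
W(z,\ell,s)=s+\sup_{r\ge\bar\ell}\frac{\tau(z,r,s)}r.
\]
One should think of $\tau(z,r,s)$ as the size that the ball $B(z,r)$ needs to have at level $s$. The function $W$ is nonincreasing in $\ell$. It satisfies
\begin{align}
W(z,\ell,s)&\lesssim W(z,\ell,s')+|s-s'|/\bar\ell,\label{eq:W1}\\
W(z,\ell,s)&\le\Bigl(1+\frac{\ell'+d(z,z')}{\bar\ell}\Bigr)W(z',\ell',s).\label{eq:W2}
\end{align}
For \eqref{eq:W1}, note that $\tau(z,r,s)\lesssim\tau(z,2r,s')+|s-s'|$ for $r\ge r_*$, by Lemma~\ref{lem:speed}. For \eqref{eq:W2}, use $B(z,r)\subset B(z',r+\ell'+d(z,z'))$.

Put $G_0(x)=W(x,0,u(x))$.

\begin{lemma}\label{lem:G}
We have $\rho^*(x)\lesssim\eps G_0(x)$. If $d(x,x')\le2\eps$, then
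\[
|u(x)-u(x')|\lesssim G_0(x)\,d(x,x')\qquad\text{and}\qquad G_0(x')\approx G_0(x).
\]
\end{lemma}

\begin{proof}
Let $v\in V_{B(x,4\eps)}$ satisfy $\rho(v)=\rho^*(x)>0$. The flow lines through $v$ have measure $\rho(v)^{Q-1}$, and they are in $B(x,r_*)$ at the level $u^-(v)$. By \eqref{eq:u1}, this level is within $C\rho(v)$ of $u(x)$. By Lemma~\ref{lem:speed} there is a constant $K$ such that at least half of these lines, in measure, are in $B(x,Kr_*)$ at the level $u(x)$. Thus $\tau(x,Kr_*,u(x))\gtrsim\rho(v)$, which is the first claim.

The estimate for $u$ now follows from \eqref{eq:u2}. Together with \eqref{eq:W2} and \eqref{eq:W1} it gives $G_0(x')\lesssim G_0(x)$. The reverse inequality follows by symmetry.
\end{proof}

Consequently, the function $G=\sum_V G_0(v)\varphi_v$ is positive and continuous, and $G\approx G_0$. We let
\[
\nu=G^Q\mu.
\]

\subsection{The metric}
For $z\in Z$, a level $s$ and $T>0$, let $J(s,T)=[s-T,s+T]\cap[\delta,1]$ and define
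\begin{gather*}
w_{z,s,T}(\ell)=\inf_{s'\in J(s,T)}W(z,\ell,s'),\\
P_{z,s,T}(x)=\int_0^{d(x,z)}w_{z,s,T}(\ell)\,d\ell,\qquad e_{s,T}(x)=\max\{T-|u(x)-s|,0\}.
\end{gather*}
Omitting the subscripts on the right, we put
\[
D_{z,s,T}(x,x')=\min\bigl\{|P(x)-P(x')|+|u(x)-u(x')|,\ e(x)+e(x')\bigr\}.
\]
The first entry of the minimum is a pseudometric, and $e\ge0$ is $1$-Lipschitz with respect to it. Hence $D_{z,s,T}$ is a pseudometric. Finally, let
\[
D=\sup_{z,s,T}D_{z,s,T}.
\]

\begin{lemma}\label{lem:D}
The function $D$ is a metric, bi-Lipschitz equivalent to $d$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|u(x)-u(x')|\le D(x,x')\lesssim1$;
\item $D(x,x')\gtrsim G(x)\min\{d(x,x'),\eps\}$;
\item $D(x,x')\lesssim G(x)\,d(x,x')$ if $d(x,x')\le\eps$;
\item $D(x,x')\lesssim\delta$ if $x,x'\in B(a,c_0/3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the lower bound take $s=u(x)$ and $T=1$. If $T\le1$, then $D_{z,s,T}\le2$. If $T>1$, then $J(s,T)=[\delta,1]$. Every flow line is in $V_E$ at level $\delta$ and in $V_F$ at level $1$, and $B(z,c_0)$ misses one of these two sets. By \eqref{eq:small}, $w_{z,s,T}\le1+\delta/c_0$, and so $D_{z,s,T}\lesssim1$.

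(ii) Take $z=x$, $s=u(x)$ and $T=c\eps G_0(x)$. If the constant $c$ is small, then \eqref{eq:W1} gives $w_{z,s,T}(\ell)\gtrsim G_0(x)$ for $\ell\le\eps$. Since $e_{s,T}(x)=T$, the claim follows.

(iii) Fix $z,s,T$. If $u(x)\notin J(s,T)$, then $e(x)=0$ and $D_{z,s,T}(x,x')\le e(x')\le|u(x)-u(x')|$. Otherwise, for $\ell$ between $d(x,z)$ and $d(x',z)$, we have $d(x,z)\le2\bar\ell$. So \eqref{eq:W2} gives
\[
w_{z,s,T}(\ell)\le W(z,\ell,u(x))\le3G_0(x).
\]
In both cases Lemma~\ref{lem:G} completes the estimate. Parts (i)--(iii) show that $D$ is a metric bi-Lipschitz equivalent to $d$.

(iv) No member of $\mathcal C$ has a vertex in $B(a,c_0-2\eps)$, so $\rho$ vanishes at the vertices of that ball. Hence $u=\delta$ on $B(a,c_0/3)$, and \eqref{eq:small} gives $G_0\le\delta+2\delta/c_0$ there.

If $\delta\notin J(s,T)$, then $D_{z,s,T}(x,x')=0$. Otherwise let $\ell$ lie between $d(x,z)$ and $d(x',z)$. By connectedness, $\ell=d(x'',z)$ for some $x''\in B(a,c_0/3)$. By \eqref{eq:W2}, $w_{z,s,T}(\ell)\le2G_0(x'')\lesssim\delta$.
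\end{proof}

\section{Balls in the Metric $D$}\label{sec:balls}
Throughout this section we fix $y\in Z$ and $T>0$ and write
\begin{gather*}
\Omega=\{x:D(x,y)<T\},\qquad R=\sup_{x\in\Omega}d(x,y)\in(0,1],\\
s_0=u(y),\qquad J=J(s_0,T),\qquad w_z=w_{z,s_0,T}.
\end{gather*}
The notation $B(x,r)$ still refers to $d$. Let $\ell_0(z)$ and $\ell_1(z)$ be the infimum and the supremum of $d(\cdot,z)$ on $\Omega$. Note that
\[
\ell_0(z)\le d(y,z)\le\ell_0(z)+R\qquad\text{and}\qquad\ell_1(z)\ge\max\{R/2,d(y,z)\}.
\]

\subsection{The shape of a ball}
\begin{lemma}\label{lem:shape}
We have $u(\Omega)\subset J$. For all $z$, $\ell$ and $s$,
\begin{gather}
\int_{\ell_0(z)}^{\ell_1(z)}w_z(\ell)\,d\ell\le2T,\label{eq:depth}\\
W(z,\ell,s)\lesssim\Bigl(1+\frac{R+d(y,z)}{\bar\ell}\Bigr)\frac{T+|s-s_0|}R.\label{eq:Wball}
\end{gather}
In particular, $s_0\lesssim T/R$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$. Since $e_{s_0,T}(y)=T>D_{z,s_0,T}(x,y)$, we have
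\[
|P_{z,s_0,T}(x)-P_{z,s_0,T}(y)|+|u(x)-s_0|<T.
\]
This gives the first claim and \eqref{eq:depth}.

For $z=y$, \eqref{eq:depth} yields $Rw_y(R)\le2T$. So $W(y,R,s')\le3T/R$ for some $s'\in J$. By \eqref{eq:W1}, $W(y,R,s)\lesssim(T+|s-s_0|)/R$ for every level $s$. Now apply \eqref{eq:W2} with $z'=y$ and $\ell'=R$.
\end{proof}

\subsection{Volume growth}
\begin{proposition}\label{prop:VG}
We have $\nu(\Omega)\lesssim T^Q$.
\end{proposition}

\begin{proof}
For $x\in\Omega$, \eqref{eq:Wball} gives $W(x,R,u(x))\lesssim T/R$. Hence
\begin{equation}\label{eq:split}
G(x)\lesssim\frac TR+\sup_{r_*\le r\le R}\frac{\tau(x,r,u(x))}r.
\end{equation}
As $\mu(\Omega)\lesssim R^Q$, the first term contributes at most $CT^Q$ to $\nu(\Omega)$. We may therefore assume that $R\ge r_*$.

Let $\Gamma$ be the family of flow lines $c$ such that $c(J)$ meets $B(y,2R)$. Each of them either is in $B(y,4R)$ at level $s_0$ or crosses $(y,2R,4R)$ during $J$. Since $\tau(y,4R,s_0)\le4R\,W(y,R,s_0)\lesssim T$, Lemma~\ref{lem:speed} gives
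\begin{equation}\label{eq:Gamma}
\pi(\Gamma)\lesssim T^{Q-1}.
\end{equation}

Let $x\in\Omega$ and $r_*\le r\le R$. A flow line with $c(u(x))\in B(x,r)$ belongs to $\Gamma$. It either crosses $(x,r,2r)$ during $J$ or satisfies $c(J)\subset B(x,2r)$. Thus
\[
\tau(x,r,u(x))\lesssim\tau_1(x,r)+\tau_2(x,2r),
\]
where
\begin{align*}
\tau_1(x,r)^{Q-1}&=\pi\{c\in\Gamma:c\text{ crosses }(x,r,2r)\text{ during }J\},\\
\tau_2(x,r)^{Q-1}&=\pi\{c\in\Gamma:c(J)\subset B(x,r)\}.
\end{align*}
We estimate the two contributions to \eqref{eq:split} separately.

\emph{Lines that cross.} Put $h=h_{\Gamma,J}$ and $\Psi=\eps^{1-Q}\sum_V h(v)\chi_{B(v,\eps/2)}$. By \eqref{eq:cross}, a line that crosses $(x,r,2r)$ during $J$ is counted by $h$ at no fewer than $r/(4\eps)$ vertices of $B(x,2r)$. Therefore
\[
\Bigl(\frac{\tau_1(x,r)}r\Bigr)^{Q-1}\le\frac{4\eps}{r^Q}\sum_{V\cap B(x,2r)}h\lesssim\frac1{r^Q}\int_{B(x,3r)}\Psi\,d\mu\lesssim\mathcal M\Psi(x).
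\]
The balls $B(v,\eps/2)$ are disjoint. So the maximal theorem, \eqref{eq:energy} and \eqref{eq:Gamma} yield
\[
\int_\Omega\sup_{r_*\le r\le R}\Bigl(\frac{\tau_1(x,r)}r\Bigr)^Qd\mu(x)\lesssim\int_Z\Psi^{Q'}d\mu\lesssim\sum_Vh^{Q'}\lesssim T^Q.
\]

\emph{Lines that stay.} Let $\mathcal R$ be the set of the numbers $2^k$, $k\in\mathbb Z$, in $[r_*,4R]$. It suffices to bound
\[
I=\sum_{r\in\mathcal R}r^{-Q}\int_\Omega\tau_2(x,r)^Q\,d\mu(x).
\]
Writing $\tau_2^Q=\tau_2^{Q-1}\tau_2$ and changing the order of summation, we get
\[
I=\sum_{c\in\Gamma}\pi(c)\sum_{r\in\mathcal R}r^{-Q}\int_{\{x\in\Omega\,:\,c(J)\subset B(x,r)\}}\tau_2(x,r)\,d\mu(x).
\]
Fix $c\in\Gamma$ and put $z=c(s_0)$. The domain of the last integral lies in $B(z,r)$, and it is empty unless $r>\ell_0(z)$. On it, $\tau_2(x,r)\le\tau_2(z,2r)$. So the inner sum is at most a constant times
\begin{equation}\label{eq:wolff}
\sum_{r\in\mathcal R,\ r>\ell_0(z)}\tau_2(z,2r).
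\end{equation}
There are boundedly many terms with $r>R/8$, and each is $\lesssim T$ by \eqref{eq:Gamma}.

For the other terms, observe that $\tau_2(z,\ell)\le\tau(z,\ell,s)$ for \emph{every} $s\in J$. Hence $\tau_2(z,\ell)\le\ell\,w_z(\ell)$ for $r_*\le\ell\le1$, and
\[
\tau_2(z,2r)\lesssim\int_{2r}^{4r}w_z(\ell)\,d\ell.
\]
For $\ell_0(z)<r\le R/8$, the intervals $[2r,4r]$ do not overlap and lie in $[\ell_0(z),\ell_1(z)]$. By \eqref{eq:depth}, the sum \eqref{eq:wolff} is $\lesssim T$. Thus $I\lesssim T\pi(\Gamma)\lesssim T^Q$.
\end{proof}

\subsection{Connectivity of the complement}
\begin{proposition}\label{prop:LLC}
There is a constant $\Lambda$ such that $\{x:D(x,y)\ge\Lambda T\}$ is contained in a connected subset of $Z\setminus\Omega$.
\end{proposition}

\begin{proof}
The constant $\Lambda$ is chosen last, and no other constant depends on it. By Lemma~\ref{lem:D}(i) we may assume that $T\lesssim1/\Lambda$, since otherwise the set in question is empty.

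\emph{Step 1: points far from $y$.} If $R\le c_0/(8\lambda)$, then (Z1) gives a connected set $S_0$ with
\[
Z\setminus B(y,2\lambda R)\subset S_0\subset Z\setminus B(y,2R).
\]
It misses $\Omega$. It meets both $E$ and $F$, because their diameters are at least $c_0$. If $R>c_0/(8\lambda)$, we let $S_0=\emptyset$. In both cases, $d(x,y)\lesssim R$ for all $x\notin S_0$.

Suppose that $R<\eps/(4\lambda)$. Then $G(y)\lesssim T/R$ by \eqref{eq:Wball}, and Lemma~\ref{lem:D}(iii) gives $D(\cdot,y)\lesssim T$ on $B(y,2\lambda R)$. So $S_0$ is the required set. From now on we assume that $R\ge\eps/(4\lambda)$.

\emph{Step 2: points at distant levels.} For $x\in\Omega$, \eqref{eq:Wball} gives $G_0(x)\lesssim T/\eps$, and so $\rho^*(x)\lesssim T$ by Lemma~\ref{lem:G}. By \eqref{eq:u1} there is a constant $K\ge1$ such that
\[
|u^\pm(v)-s_0|<KT\qquad\text{whenever }B(v,2\eps)\cap\Omega\ne\emptyset.
\]
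If $S_0=\emptyset$, then $s_0\lesssim T$ by Lemma~\ref{lem:shape}. We enlarge $K$ so that $s_0\le KT$ in this case. We take $\Lambda$ so large that $KT\le1/4$.

Call a vertex $v$ \emph{high} if $u^+(v)\ge s_0+KT$, and \emph{low} if $u^-(v)\le s_0-KT$. Let $S_+$ and $S_-$ be the unions of the balls $B(v,2\eps)$ over the high and the low vertices, respectively. Both sets miss $\Omega$.

By Lemma~\ref{lem:mono} and the connectedness of balls, $S_+$ is either empty or a connected set containing $F$. Likewise, $S_-$ is either empty or a connected set containing $E$. If $S_0=\emptyset$, there are no low vertices. Hence in all cases
\[
S=S_0\cup S_+\cup S_-
\]
is a connected subset of $Z\setminus\Omega$. Since $u(x)$ is an average of values $u^+(v)$ with $d(v,x)<2\eps$, the set $S$ contains every $x$ with $|u(x)-s_0|\ge KT$.

\emph{Step 3: the remaining points.} Let $x\notin S$ and $D(x,y)\ge\Lambda T$. Then
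\[
d(x,y)\lesssim R\qquad\text{and}\qquad|u(x)-s_0|<KT.
\]
It suffices to find a ball that contains $x$, meets $S$ and misses $\Omega$.

Choose $z,s,T'$ with $D_{z,s,T'}(x,y)\ge\Lambda T/2$, and let $w=w_{z,s,T'}$. The values $e_{s,T'}(x)$ and $e_{s,T'}(y)$ differ by at most $KT$, and their sum is at least $\Lambda T/2$. For $\Lambda\ge6K$ this gives $e_{s,T'}(y)\ge KT$, and therefore
\[
J(s,T')\supset J(s_0,KT)\supset J.
\]
In particular $w\le w_z$. Moreover, the integral of $w$ over the interval between $d(x,z)$ and $d(y,z)$ is at least $\Lambda T/4$.

This interval has length $\lesssim R$. Write $\ell_0=\ell_0(z)$ and $\ell_1=\ell_1(z)$. The part of the interval in $[\ell_0,\ell_1]$ contributes at most $2T$, by \eqref{eq:depth}. For $\ell\ge\ell_1$, \eqref{eq:Wball} gives $w(\ell)\le W(z,\ell,s_0)\lesssim T/R$, so the part above $\ell_1$ contributes at most $CT$. If $\Lambda$ is large, it follows that $d(x,z)<\ell_0$ and
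\begin{equation}\label{eq:deep}
\int_{d(x,z)}^{\ell_0}w(\ell)\,d\ell\ge\frac{\Lambda T}8.
\end{equation}
The ball $B(z,\ell_0)$ contains $x$ and misses $\Omega$. We show that it meets $S$.

One of the numbers $s_0\pm KT$ is a level; call it $s^*$. Suppose that $\tau(z,\ell_0,s^*)=0$. Then for all $\ell\le\ell_0$, by \eqref{eq:Wball} and $d(y,z)\le\ell_0+R$,
\[
w(\ell)\le W(z,\ell,s^*)=W(z,\ell_0,s^*)\lesssim\frac TR+\frac T{\ell_0}.
\]
The interval in \eqref{eq:deep} has length $\lesssim\min\{R,\ell_0\}$, so the integral is $\lesssim T$. This is impossible for large $\Lambda$.

Hence some flow line has $v=c(s^*)\in B(z,\ell_0)$. As $u^-(v)\le s^*\le u^+(v)$, the vertex $v$ is high or low. Thus $v\in S$.
\end{proof}

\section{Proofs of the Main Theorems}
\subsection{Necessity of the Poincar\'e inequality}\label{sec:nec}
\begin{proof}[Proof of Theorem~\ref{main2}]
Let $D'$ be the diameter metric of $D$. Since $D'\ge D$, Proposition~\ref{prop:VG} shows that $D'$-balls of radius $T$ have $\nu$-measure $\lesssim T^Q$. Since the balls of $Z$ are connected, Lemma~\ref{lem:D} gives $D'\lesssim1$ and
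\begin{equation}\label{eq:local}
D'(x,x')\approx G(x)\,d(x,x')\qquad\text{if }d(x,x')<\eps/2.
\end{equation}

\emph{Linear local connectivity.} The first LLC condition holds for any diameter metric. For the second, let $D'(x,y)\ge(2\Lambda+1)T$. Follow an arc from $x$ towards $y$ until it first reaches $D'$-distance $T$ from $y$. This subarc has $D$-diameter at least $2\Lambda T$, so it contains a point with $D(\cdot,y)\ge\Lambda T$. By Proposition~\ref{prop:LLC} and $D'\ge D$, all such points $x$ lie in one connected subset of $\{D'(\cdot,y)\ge T\}$. Any two of them are therefore joined by an arc in the open set $\{D'(\cdot,y)>T/2\}$.

\emph{Distortion.} Choose $a'$ and $b'$ with $d(a,a')=d(b,b')=c_0/4$. We have $u=\delta$ at $a$ and $a'$, and $u=1$ at $b$ and $b'$. Lemma~\ref{lem:D}(i) and (iv) give
\[
D'(a,b)\ge\tfrac12,\qquad D'(a',b')\ge\tfrac12,\qquad D'(a,a')\lesssim\delta,\qquad D'(b,b')\lesssim1.
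\]
So $[a,b',b,a']\gtrsim1/\delta$ in the metric $D'$. In the metric $d$ this cross-ratio is at most $16/c_0^2$, and by (Z2) it is $\lesssim1$ in $d_X$.

\emph{Conformality.} Put $\omega=gG$, so that $\nu=\omega^Q\mu_X$. Define
\[
d_\omega(x,x')=\inf\sum_{i<n}\max\{\omega(x_i),\omega(x_{i+1})\}\,d_X(x_i,x_{i+1}),
\]
where the infimum is over finite sequences from $x_0=x$ to $x_n=x'$. Since $\omega$ is positive and continuous, $d_\omega(x,x')/(\omega(x)d_X(x,x'))\to1$ uniformly as $d_X(x,x')\to0$.

By \eqref{eq:local} and (Z2), there are a constant $C_1\approx1$ and a radius $r_1>0$ such that
\[
C_1^{-1}D'\le d_\omega\le C_1D'\qquad\text{wherever }d_X\le r_1.
\]
Let $t_1>0$ be a lower bound for $D'$ on the pairs with $d_X\ge r_1$, and set
\[
d_Y=\max\bigl\{D'/C_1,\ \min\{d_\omega,t_1\}\bigr\}.
\]
This is a metric with $d_Y\approx D'$, and it equals $d_\omega$ near the diagonal.

It follows that $d_Y(x,y)/d_X(x,y)\to\omega(x)$ as $y\to x$. This limit and the regularity of $\mu_X$ give condition (iii) of Definition~\ref{def:adm} with a constant depending only on $X$. Conditions (i) and (ii) and the distortion estimate pass from $D'$ to $d_Y$. None of the constants depends on $\delta$, so it remains to take $\delta$ small.
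\end{proof}

The first property in Theorem~\ref{main2} implies that the identity $f\colon X\to Y$ has $H_f\equiv1$. By the third property, no single $\eta$ works for all $N$. This proves that (c) implies (a) in Theorem~\ref{main1}. Clearly (b) implies (c).

\subsection{Sufficiency of the Poincar\'e inequality}
We follow \cite{HK98,HKST01}, with one additional step to recover the lower mass bound in the target.

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Let $(Y,d,\nu)$ be $A$-admissible and let $f\colon X\to Y$ satisfy $H_f\le H$. Constants now depend only on $X$, $A$ and $H$.

By Keith and Zhong \cite{KZ}, $X$ supports a $p$-Poincar\'e inequality for some $p<Q$. By Theorem~\ref{thm:BKR}, $f$ is absolutely continuous on $Q$-almost every curve. Let $J_f$ be the derivative of the measure $U\mapsto\nu(f(U))$ with respect to $\mu_X$, and let $\Lip f(x)=\limsup_{r\to0}L_f(x,r)/r$.

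The set $f(B(x,r))$ contains $B(f(x),l_f(x,r))$. So condition (iii) gives $(\Lip f)^Q\lesssim J_f$ almost everywhere. If $\psi$ is a test function for $f(\Gamma)$, then $(\psi\circ f)\Lip f$ is one for almost every curve of $\Gamma$. Hence
\begin{equation}\label{eq:mod}
\Mod_Q\Gamma\lesssim\Mod_Qf(\Gamma)\qquad\text{for every curve family }\Gamma.
\end{equation}

By condition (ii) and the usual logarithmic test function, continua $E',F'\subset Y$ with $\Delta(E',F')\ge2$ satisfy $\Mod_Q(E',F')\lesssim(\log\Delta(E',F'))^{1-Q}$. Since $X$ is Loewner, $\Delta(E,F)$ is large whenever $\Delta(f(E),f(F))$ is large enough. By Lemma~\ref{lem:QM}(i), a quadruple has small cross-ratio whenever its image has small enough cross-ratio. Passing to reciprocals, we see that $f$ takes bounded cross-ratios to bounded cross-ratios.

By Lemma~\ref{lem:QM}(ii), it remains to show that $Y$ is doubling with a uniform constant. We show that it is Ahlfors regular.

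Let $y\in Y$ and $0<t\le\diam Y$, and put $h=t+d(\cdot,y)$. Choose three points $y_i=f(x_i)$ at distances $0$, $t/4$ and $t/2$ from $y$. Label them so that $r=d(x_1,x_2)$ is the least of the distances between the $x_i$. Take continua $E\subset B(x_1,r/4)$ and $F\subset B(x_2,r/4)$ of diameter comparable to $r$. For $p\in E$ and $q\in F$, the ratios
\[
\frac{d(p,x_1)\,d(x_2,x_3)}{d(p,x_3)\,d(x_1,x_2)},\qquad
\frac{d(q,x_2)\,d(x_1,x_3)}{d(q,x_1)\,d(x_2,x_3)},\qquad
\frac{d(p,x_3)\,d(q,x_1)}{d(p,q)\,d(x_1,x_3)}
\]
are at most $4$. The corresponding ratios in $Y$ are therefore bounded. The first gives $d(f(p),y_3)\gtrsim h(f(p))$, and the second gives $d(f(q),y_1)\gtrsim h(f(q))$. The third then gives
\[
h(f(p))\,h(f(q))\lesssim t\,d(f(p),f(q))\le t\bigl(h(f(p))+h(f(q))\bigr).
\]
Thus every curve from $f(E)$ to $f(F)$ has length $\gtrsim t$, and it has an endpoint at which $h\lesssim t$. So $Ct/h^2$ is a test function for these curves. By the Loewner condition, \eqref{eq:mod} and condition (ii), for every $K\ge1$,
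\[
1\lesssim\int_Y\Bigl(\frac t{h^2}\Bigr)^Qd\nu\lesssim t^{-Q}\nu(B(y,Kt))+K^{-Q}.
\]
For a fixed large $K$ this yields $\nu(B(y,Kt))\gtrsim t^Q$. Hence $Y$ is Ahlfors $Q$-regular with a uniform constant, and the proof of Theorem~\ref{main1} is complete.
\end{proof}

\end{document}
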